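\documentclass[aps,preprintnumbers,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Collider couplings of the radion in general warped models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Randall-Sundrum model without backreaction, the radion and the
Kaluza-Klein (KK) gravitons couple to the visible brane through scales
related by $\Lambda_\phi=\sqrt6\,\Lambda_\pi$. We show that this relation is
the equality case of an inequality. The inequality holds in every stable
two-brane model of 5D gravity with minimally coupled scalars, for any number
of scalars, any potentials, and any backreaction. At momentum transfer above
the mass of a KK graviton, the total scalar exchange is at least as strong as
that of a massless radion whose scale is $\sqrt6$ times the scale of that
graviton. At low energy, the scalar contact interaction is at least $1/12$ of
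the graviton one. Both statements carry an explicit correction, which is
negligible for a Planck-to-TeV hierarchy, and both constants are optimal. For
moderate backreaction we also bound from below the coupling carried by the
scalars lighter than a given mass. All three results follow from one exact
sum rule.
\end{abstract}
\maketitle

\section{Introduction}

The standard model (SM) does not explain why the electroweak scale is so far
below the Planck scale. The Randall-Sundrum (RS) model \cite{RS} obtains the
ratio from the warping of an extra dimension, and it predicts two kinds of new
particles for colliders. The KK gravitons couple to the SM stress tensor
$T_{\mu\nu}$ with strength $1/\Lambda_\pi$ \cite{DHR}. The radion couples to
the trace $T$ with strength $1/\Lambda_\phi$ \cite{GW,radion}. The two scales
obey
\begin{equation}
\label{old}
\Lambda_\phi=\sqrt6\,\Lambda_\pi \;.
\end{equation}
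Cheung's review of collider signatures of extra dimensions \cite{cheung} uses
this relation,\footnote{With the graviton normalization used there, it reads
$\Lambda_W=\Lambda_\phi/\sqrt3$.} and suggests that the radion may be the
first sign of the model.

Equation (\ref{old}) is derived in pure AdS space, where the radion is
massless. A realistic model needs bulk scalars to stabilize the branes
\cite{GW}. These deform the metric \cite{DFGK} and mix with the radion, which
becomes one member of a tower. The coupled system was analyzed by Tanaka and
Montes \cite{TM}, by Cs\'aki, Graesser, and Kribs \cite{CGK}, and by Kofman,
Martin, and Peloso \cite{KMP}. It was extended to several scalars in
Refs.~\cite{multi}. Corrections to the radion couplings have been computed for
small backreaction or for particular potentials \cite{CGK,KMP,CMS}.

Model-independent results are more recent. Mirbabayi and Villadoro \cite{MV}
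found numerically that some scalar must have a squared mass of at most $4/3$
of that of the first KK graviton. Bertucci, Bonifacio, and Hinterbichler
\cite{BBH} proved this bound. Reference \cite{curved} extends it to curved
spacetimes and bounds the coupling of the light scalars to the massive
graviton. Da Rold et al.\ \cite{DMQS} obtained stronger mass bounds in
families of soft-wall models. None of these results says how strongly the
scalars couple to the SM, and a light scalar is of no use to a collider if it
decouples from the visible brane. There are also unitarity sum rules involving
brane matter \cite{matter}, which relate the brane couplings to the cubic
couplings of the KK modes. We know of no general inequality that replaces
Eq.~(\ref{old}).

The purpose of this paper is to derive one. Let the scalars have masses
$\mu_i$ and scales $\Lambda_{\phi i}$, and let the KK gravitons have masses
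$m_n$ and scales $\Lambda_{\pi n}$. Our main result is
\begin{equation}
\label{main}
\sum_i \frac{1}{\Lambda_{\phi i}^2}\,\frac{Q^2}{\mu_i^2+Q^2}
\;\ge\;\frac{1}{6\,(1+\delta_n)\,\Lambda_{\pi n}^2}
\qquad\mbox{for every $n\ge1$ and every $Q\ge m_n$}\;.
\end{equation}
Here $\delta_n$ is an explicit average over the graviton wave function. It is
at most 1 if the hidden brane has non-negative tension, and it is below
$10^{-24}$ for the usual hierarchy. The RS model gives equality. In this sense
no stabilization by bulk scalars can make scalar exchange weaker, relative to
the gravitons, than Eq.~(\ref{old}) predicts.

Section II sets up the model and Sec.~III derives the sum rule. Section IV
applies it to (i) virtual exchange, (ii) contact interactions, and (iii)
resonance production. We work at tree level throughout.

\section{Stabilized Randall-Sundrum model}

We take an interval $0\le z\le L$, with the hidden brane at $z=0$ and the SM
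at $z=L$. The bulk contains any finite number of real scalars, collected in a
vector $\phi$. The action is
\begin{equation}
\label{action}
3M^3\left\{\int d^4x\,dz\sqrt{-g}\left[\frac R6-\frac12(\partial\phi)^2
-V(\phi)\right]-\sum_{b=0,L}\int d^4x\sqrt{-g_b}\;U_b(\phi)\right\}\;,
\end{equation}
plus the Gibbons-Hawking terms and the SM action. The SM couples only to the
induced metric, and it does so minimally. The potentials $V$ and $U_b$ are
arbitrary smooth functions.

We consider any regular solution of the form
\[
ds^2=a(z)^2(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)\;,\qquad \phi=\phi(z)\;,\qquad
a(L)=1\;.
\]
With $h=-a'/a$, the field equations are
\begin{equation}
\label{bg}
h'+h^2=|\phi'|^2\equiv\sigma\;,\qquad
\phi''-3h\phi'=a^2V_\phi\;,\qquad a^2V=\frac\sigma2-2h^2\;.
\end{equation}
The function $\sigma\ge0$ measures the backreaction. It vanishes identically
in the RS model and on a flat interval. The local curvature scale $h/a$ never
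decreases, because $(h/a)'=\sigma/a$.

We write $a_0=a(0)$ and $h_0=h(0)$. The junction condition is $h_0=a_0U_0$, so
$h_0$ has the sign of the hidden-brane tension. In the RS model $h_0$ is the
usual Planck-size parameter $k$, and $a_0$ is the hierarchy factor.

Four auxiliary functions will be needed:
\begin{equation}
I(z)=\int_0^z a^3\,dz'\;,\qquad p=\frac{I}{a^3}\;,\qquad
\beta=1+2hp\;,\qquad \ell=\frac{2p}{\beta}\;.
\end{equation}
From Eq.~(\ref{bg}) they satisfy
\begin{equation}
\label{aux}
p'=1+3hp\;,\qquad \beta'=2h\beta+2\sigma p\;,\qquad
\ell'=2-h\ell-\sigma\ell^2\;,\qquad h\ell=1-\frac1\beta\;.
\end{equation}
The second relation says that $(a^2\beta)'=2a^2\sigma p\ge0$. Since
$\beta(0)=1$,
\begin{equation}
\label{beta}
\beta\ge a_0^2/a^2>0\;.
\end{equation}
Hence $\ell$ is smooth, vanishes at $z=0$, and is positive elsewhere. A
subscript $L$ denotes the value at $z=L$, and integrals without limits run
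over the whole interval. The reduced Planck mass is
$\overline M_{\rm Pl}^2=M^3I_L$.

\subsection{Graviton}

The graviton wave functions satisfy \cite{DFGK,CEHS}
\begin{equation}
\label{grav}
\psi_n''-3h\psi_n'+m_n^2\psi_n=0\;,\qquad \psi_n'(0)=\psi_n'(L)=0\;,\qquad
\int a^3\psi_n^2=1\;.
\end{equation}
They couple to $T_{\mu\nu}$ with strength
$1/\Lambda_{\pi n}^2=\psi_n(L)^2/M^3$. The $s$-channel exchange of the massive
tower at squared energy $\lambda$ is described by
\begin{equation}
D(\lambda)=\sum_{n\ge1}\frac{\psi_n(L)^2}{m_n^2-\lambda}
=M^3\sum_{n\ge1}\frac{1}{\Lambda_{\pi n}^2(m_n^2-\lambda)}\;.
\end{equation}

Suppose $\lambda$ is not an eigenvalue. Let $\psi$ solve the graviton equation
with $m_n^2$ replaced by $\lambda$, and with $\psi'(0)=0$ and $\psi'(L)=1$.
Integration by parts gives $\int a^3\psi\psi_n=\psi_n(L)/(m_n^2-\lambda)$. The
expansion of $\psi$ in the $\psi_n$ converges in the Sobolev space $H^1$, and
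therefore
\begin{equation}
\label{green}
\psi(L)-\frac{1}{I_L}\int a^3\psi=D\;,\qquad
\int a^3\psi'^2=\sum_{n\ge1}\frac{m_n^2\,\psi_n(L)^2}{(m_n^2-\lambda)^2}
=\frac{d(\lambda D)}{d\lambda}\;.
\end{equation}

\subsection{Radion}

A scalar mode $r(x)$ with $\Box r=\mu^2r$ is described by a pair of profiles
$X=(F,u)$:
\[
ds^2=a^2\left[(1+2Fr)\,\eta_{\mu\nu}dx^\mu dx^\nu+(1-4Fr)\,dz^2\right]\;,
\qquad \delta\phi=u\,r\;.
\]
The branes stay at $z=0$ and $z=L$ in this gauge. The linearized equations are
known \cite{TM,CGK,KMP,multi}. In our notation the $\mu z$ Einstein equation,
the $zz$ Einstein equation, and the scalar equation are
\begin{eqnarray}
0&=&F'-2hF+\phi'\!\cdot u\;,\label{con}\\
\mu^2F&=&2\sigma F+\phi'\!\cdot u'-\phi''\!\cdot u-h\,\phi'\!\cdot u\;,
\label{eqF}\\
\mu^2u&=&-u''+3hu'+a^2V_{\phi\phi}\,u+6(\phi'\!\cdot u)\,\phi'-4F\phi''\;.
\label{equ}
\end{eqnarray}
The boundary conditions are
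\begin{equation}
\label{bc}
u'+2F\phi'=\pm\, a\,U_{b,\phi\phi}\,u\;,
\end{equation}
with the upper sign at $z=0$ and the lower sign at $z=L$. We also allow stiff
brane potentials, for which Eq.~(\ref{bc}) is replaced by $u=0$.

The kinetic term of $r$ is
$-\frac32M^3\langle X,X\rangle(\partial r)^2$, where
\begin{equation}
\langle X,\tilde X\rangle=\int a^3\,(2F\tilde F+u\cdot\tilde u)\;.
\end{equation}
The coupling to the SM is $F(L)\,r\,T$. A mode $X_i$ of unit norm thus has
$1/\Lambda_{\phi i}^2=F_i(L)^2/(3M^3)$. The $t$-channel exchange of all the
scalars at $t=-Q^2$ is described by
\begin{equation}
S(Q^2)=\sum_i\frac{F_i(L)^2}{\mu_i^2+Q^2}
=3M^3\sum_i\frac{1}{\Lambda_{\phi i}^2(\mu_i^2+Q^2)}\;.
\end{equation}
We assume that the background is stable, meaning that all $\mu_i^2\ge0$.

We shall need the completeness of these modes. Let ${\cal H}$ be the Hilbert
space of square-integrable pairs that obey the constraint (\ref{con}). Such a
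pair is fixed by $u$ and $F(0)$, which can be chosen freely. Let ${\cal M}X$
be the pair formed by the right-hand sides of Eqs.~(\ref{eqF}) and
(\ref{equ}). Differentiating the background scalar equation gives
\[
a^2V_{\phi\phi}\,\phi'=\phi'''-h\phi''-(3h'+6h^2)\,\phi'\;.
\]
Now insert ${\cal M}X$ into the right-hand side of Eq.~(\ref{con}), and use
this relation and the constraint on $X$. What remains is
$4(\sigma-h'-h^2)\,\phi'\!\cdot u=0$. So ${\cal M}$ preserves the constraint.

On the pairs in ${\cal H}$ with $u\in H^1$, define the quadratic form
\begin{eqnarray}
{\cal E}(X,X)&=&\int a^3\left[\,|u'|^2+a^2u\cdot V_{\phi\phi}u
+8(\phi'\!\cdot u)^2-8F\phi''\!\cdot u+4\sigma F^2\right]\nonumber\\
&&+\;4\left[a^3F\,\phi'\!\cdot u\right]_0^L
+\sum_b a^4\,u\cdot U_{b,\phi\phi}u\;.
\end{eqnarray}
On a stiff brane we require $u=0$ and drop the corresponding boundary terms.
Integration by parts, with Eq.~(\ref{con}) used for $\tilde F'$, gives
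\begin{equation}
\label{form}
{\cal E}(\tilde X,X)=\langle\tilde X,{\cal M}X\rangle
+\left[a^3\tilde u\cdot(u'+2F\phi')\right]_0^L
+\sum_b a^4\,\tilde u\cdot U_{b,\phi\phi}u\;.
\end{equation}

The form ${\cal E}$ equals $\int a^3|u'|^2$ plus lower-order terms. It is
therefore closed and bounded below, and its domain is compactly embedded in
${\cal H}$. Its eigenvectors form an orthonormal basis of ${\cal H}$. Test an
eigenvector $X$ against the pairs whose $\tilde u$ is smooth and supported
away from the branes. This shows that $u\in H^2$, and then that
$({\cal M}-\mu^2)X$ is orthogonal to a dense subset of ${\cal H}$. Since that
vector lies in ${\cal H}$, it vanishes. The boundary terms in
Eq.~(\ref{form}) then give Eq.~(\ref{bc}). The basis thus consists of the
physical modes $X_i$.

For one class of states the potentials drop out. Let $X\in{\cal H}$ be smooth,
with $u$ pointing along the background trajectory:
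\begin{equation}
u=-\zeta\,\phi'\;,\qquad F'-2hF=\sigma\zeta\;,\qquad
\kappa\equiv2F+h\zeta-\zeta'\;.
\end{equation}
For any $\tilde X\in{\cal H}$ the constraint gives
$u\cdot\tilde u=\zeta(\tilde F'-2h\tilde F)$, so that
\begin{equation}
\label{overlap}
\langle X,\tilde X\rangle=\left[a^3\zeta\tilde F\right]_0^L
+\int a^3\kappa\,\tilde F\;.
\end{equation}
By Eq.~(\ref{eqF}), the first component of ${\cal M}X$ is $\sigma\kappa$.
Suppose that $\zeta$ vanishes on both branes. Taking $\tilde X=X$ and
$\tilde X={\cal M}X$, and using Eq.~(\ref{form}), we find
\begin{equation}
\label{adiab}
\langle X,X\rangle=\int a^3\kappa F\;,\qquad
{\cal E}(X,X)=\int a^3\sigma\kappa^2\;.
\end{equation}

Another useful state is $X_*$, defined by $F=\beta/(2I_L)$ and $\zeta=p/I_L$.
By Eq.~(\ref{aux}) it obeys the constraint and has $\kappa=0$. It also has
$\zeta(0)=0$ and $\zeta(L)=1$. Equation (\ref{overlap}) then gives
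$\langle X_*,\tilde X\rangle=\tilde F(L)$. Thus $\tilde F(L)$ is a continuous
functional on ${\cal H}$, and the total coupling of the tower is finite:
\begin{equation}
\label{total}
\sum_iF_i(L)^2=\langle X_*,X_*\rangle=\frac1{\ell_L}\;.
\end{equation}
This is closely related to the cancellation by which Tanaka and Montes
\cite{TM} recovered 4D Einstein gravity on a stabilized brane.

\section{Radion-graviton sum rule}

The idea is to build a scalar state from a graviton wave function and to
compute its first two moments. The mass bound of Refs.~\cite{MV,BBH} also
rests on moments and positivity, but there the couplings are quadratic in the
graviton wave function. Our state is linear in it. For a large hierarchy, the
construction amounts to setting the scalar variable $F-h\zeta$ equal to the
graviton wave function. This variable is the analog of the Mukhanov-Sasaki
variable of cosmology, which was applied to the radion in Ref.~\cite{KMP}.

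\subsection{The scalar state}

Fix $\lambda\ge0$. Let $Y$ be a nonzero real solution of
$(Y'-3hY)'+\lambda Y=0$ with $Y(0)=0$. For $\lambda>0$ this is the derivative
$\psi'$ of a solution of the graviton equation. For $\lambda=0$ it is a
multiple of $p$. Define
\begin{equation}
\label{chi}
\chi(z)=\frac{1}{I(z)}\int_0^z I\,Y\,dz'\;.
\end{equation}
When $Y=\psi'$, this is $\psi(z)$ minus its $a^3$-weighted mean over $[0,z]$.
The two functions obey
\begin{equation}
\label{sys}
\chi'=Y-\frac\chi p\;,\qquad Y'=\left(3h+\frac1p\right)Y-\lambda\chi\;.
\end{equation}
The second equation follows by integrating
$[\,I(Y'-3hY)-a^3Y\,]'=-\lambda IY$. Near $z=0$ we have $p\simeq z$,
$Y=O(z)$, and $\chi=O(z^2)$, so all the functions below are smooth.

Now set
\begin{equation}
\label{trial}
\Theta(z)=\int_z^L\frac{\ell Y-2\chi}{p}\,dz'\;,\qquad
\zeta=p\,\Theta\;,\qquad F=\chi+\frac\beta2\,\Theta\;,\qquad
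u=-\zeta\phi'\;.
\end{equation}
Equations (\ref{aux}) and (\ref{sys}) give
\begin{eqnarray*}
F'-2hF&=&Y-\frac{\beta\chi}{p}+\sigma p\,\Theta
-\frac{\beta}{2p}\,(\ell Y-2\chi)=\sigma\zeta\;,\\
\kappa&=&2\chi+(\beta+hp-p')\,\Theta+(\ell Y-2\chi)=\ell Y\;.
\end{eqnarray*}
Hence $X=(F,u)$ lies in ${\cal H}$. It has $\zeta=0$ on both branes, so it
belongs to the domain of ${\cal E}$ for every choice of brane potentials. It
also has $F(L)=\chi_L$.

Expand $X=\sum_ic_iX_i$. By Eq.~(\ref{adiab}),
\begin{eqnarray}
\sum_ic_i\,F_i(L)&=&\chi_L\;,\label{s1}\\
N\equiv\sum_ic_i^2&=&2\int a^3\chi\,(\ell Y-\chi)\;,\label{s2}\\
E\equiv\sum_i\mu_i^2c_i^2&=&\int a^3\sigma\ell^2Y^2\;.\label{s3}
\end{eqnarray}
To obtain Eq.~(\ref{s2}) we wrote
$a^3\kappa F=a^3\ell Y\chi+(I\chi)'\,\Theta$ and integrated the last term by
parts.

\subsection{The sum rule}

Equations (\ref{aux}) and (\ref{sys}), together with $\ell/p=2/\beta$, imply
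\begin{eqnarray}
(a^3\ell Y^2)'&=&a^3\left[\left(4+\frac2\beta-\sigma\ell^2\right)Y^2
-2\lambda\,\ell\chi Y\right]\;,\label{d1}\\
(a^3\chi Y)'&=&a^3\,(Y^2-\lambda\chi^2)\;,\label{d2}\\
(a^3\ell\chi^2)'&=&a^3\left[\,2\ell\chi Y-(2+\sigma\ell^2)\,\chi^2\right]\;.
\label{d3}
\end{eqnarray}
We use Eq.~(\ref{d1}) to eliminate $\sigma$ from $E$. In the combination
$E+\lambda N$ the integral of $a^3\ell\chi Y$ cancels, and Eq.~(\ref{d2})
eliminates the integral of $a^3\chi^2$. The result is the sum rule
\begin{equation}
\label{rule}
\sum_i(\mu_i^2+\lambda)\,c_i^2
=2(1+\delta)\int a^3Y^2+2\chi_LY_L-\ell_LY_L^2\;,
\qquad
\delta(\lambda)\equiv\frac{\int a^3Y^2/\beta}{\int a^3Y^2}\;.
\end{equation}

On a graviton resonance we take $\lambda=m_n^2$ and $Y=\psi_n'$. Then $Y_L=0$
and $\int a^3Y^2=m_n^2$. We also have $\chi_L=\psi_n(L)$, because $\psi_n$ is
orthogonal to the constant zero mode. With $\delta_n=\delta(m_n^2)$, the sum
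rule becomes
\begin{equation}
\label{rulen}
\sum_i\left(1+\frac{\mu_i^2}{m_n^2}\right)c_i^2=2(1+\delta_n)\;,\qquad
\sum_ic_i\,F_i(L)=\psi_n(L)\;.
\end{equation}

\subsection{The size of $\delta$}

If $h_0\ge0$, then $h\ge0$ and $\beta\ge1$ everywhere, so $0<\delta\le1$. The
value $\delta=1$ occurs on the flat interval.

If $h_0>0$, then Eq.~(\ref{beta}) and the monotonicity of $h/a$ give
$1/\beta\le(a/a_0)^2\le(h/h_0)^2$. The function $G=a^{3/2}\psi_n'/m_n$
vanishes on both branes. It satisfies $\int G^2=1$ and
$G'-\frac32hG=-m_na^{3/2}\psi_n$. Squaring the last relation and integrating,
we obtain
\[
m_n^2=\int\left[G'^2+\left(\frac32\sigma+\frac34h^2\right)G^2\right]
\ge\frac34\int h^2G^2\;.
\]
Since $\delta_n=\int G^2/\beta$, it follows that
\begin{equation}
\label{dn}
\delta_n\le\frac{4m_n^2}{3h_0^2}\;.
\end{equation}
For $h_0\ge0.01\,\overline M_{\rm Pl}$ and $m_n\le10$ TeV this is less than
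$10^{-24}$, however large the backreaction is.

At $\lambda=0$ we take $Y=p/I_L$. Equation (\ref{green}) extends to this case
by continuity and gives $D(0)=\int a^3p^2/I_L^2$. From Eq.~(\ref{beta}) we
have $a^3Y^2/\beta\le1/(a_0^2a)$. From $(1/a)'\ge h_0/a_0$ we have
$\int dz/a\le a_0/(2h_0)$. Therefore
\begin{equation}
\label{d0}
\delta(0)\le\frac{1}{2a_0h_0D(0)}\;.
\end{equation}
This too is negligible when $h_0$ is of Planck size and $D(0)$ is of order
TeV$^{-1}$.

\section{Collider signatures}

\subsection{Virtual exchange}

Apply the Cauchy-Schwarz inequality to Eq.~(\ref{s1}). For every $Q>0$,
\begin{equation}
\label{cs}
\chi_L^2\le S(Q^2)\,(E+Q^2N)\;.
\end{equation}
Take the state built from $\psi_n$ and let $Q\ge m_n$. Since $E\ge0$,
Eq.~(\ref{rulen}) gives
\[
E+Q^2N\le\frac{Q^2}{m_n^2}\,(E+m_n^2N)=2(1+\delta_n)\,Q^2\;.
\]
We conclude that
\begin{equation}
\label{mainS}
Q^2S(Q^2)\ge\frac{\psi_n(L)^2}{2(1+\delta_n)}\qquad(Q\ge m_n)\;.
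\end{equation}
Division by $3M^3$ proves Eq.~(\ref{main}).

The bound is attained. If $\sigma\equiv0$, the only mode that couples to the
brane is the massless radion, with $F\propto a^{-2}$ and $u=0$. Our state is
then a multiple of this mode, and every step above is an equality. In the RS
model with a large hierarchy we recover $\Lambda_\phi=\sqrt6\,\Lambda_\pi$. On
the flat interval we find $\Lambda_\phi=\sqrt{12}\,\Lambda_\pi$. This agrees
with the familiar values $\Lambda_\phi=\sqrt6\,\overline M_{\rm Pl}$ and
$\Lambda_\pi=\overline M_{\rm Pl}/\sqrt2$.

Conversely, equality at a single $Q>m_n$ requires $E=0$. The zeros of
$\psi_n'$ are isolated, so Eq.~(\ref{s3}) then forces $\sigma\equiv0$. Any
backreaction therefore makes the inequality strict for all $Q>m_n$.

Away from the resonances we normalize $Y_L=1$ and set $\lambda=Q^2$. Equations
(\ref{green}), (\ref{rule}), and (\ref{cs}) then give
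\begin{equation}
\label{master}
S(\lambda)\left[\,2(1+\delta)\,\frac{d(\lambda D)}{d\lambda}+2D-\ell_L\right]
\;\ge\;D(\lambda)^2\;.
\end{equation}
Thus the graviton line shape at $s=\lambda$ bounds the scalar exchange at
$t=-\lambda$. When $\sigma\equiv0$ this is an equality at every energy. Since
$\ell_L>0$, the inequality remains true if that term is dropped.

As an illustration with large backreaction, take constant $h$ (the linear
dilaton), one scalar, stiff branes, and $L\to\infty$. The equations for
$\psi$ and for $(F,\zeta)$ have constant coefficients. They give $\delta=0$,
$\ell_L=1/h$, and
\[
\frac1{D(\lambda)}=\frac{3h+\sqrt{9h^2-4\lambda}}2\;,\qquad
\frac1{S(\lambda)}=\frac\lambda h+\frac{3h+\sqrt{9h^2+4\lambda}}2\;.
\]
At $\lambda=h^2$, Eq.~(\ref{master}) requires $S\ge0.221/h$, and the exact
value is $0.232/h$. At $\lambda=0$ the bound is exact.

\subsection{Contact interactions}

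Suppose that no scalar is massless. At energies below all the masses, the two
towers generate
\begin{equation}
{\cal L}=\frac{C_\pi}{2}\left(T_{\mu\nu}T^{\mu\nu}-\frac13T^2\right)
+\frac{C_\phi}{2}\,T^2\;,\qquad
C_\pi=\sum_{n\ge1}\frac{1}{\Lambda_{\pi n}^2m_n^2}\;,\qquad
C_\phi=\sum_i\frac{1}{\Lambda_{\phi i}^2\mu_i^2}\;.
\end{equation}
At $\lambda=0$, Eq.~(\ref{master}) reads $S\,[(4+2\delta)D-\ell_L]\ge D^2$.
Since $C_\phi/C_\pi=S(0)/(3D(0))$, we obtain
\begin{equation}
\label{contact}
C_\phi>\frac{C_\pi}{12+6\,\delta(0)}\;.
\end{equation}
The ratio therefore exceeds $1/18$ whenever $h_0\ge0$. In a hierarchical model
it exceeds $1/12$, up to the correction bounded in Eq.~(\ref{d0}).

The constant $1/12$ cannot be raised. Take one scalar with $V=0$ and stiff
branes. With $x=z_*-z$ and $L<z_*$, Eq.~(\ref{bg}) has the solution
\[
a^3\propto x\;,\qquad h=\frac1{3x}\;,\qquad \sigma=\frac4{9x^2}\;,\qquad
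p=\frac{z_*^2-x^2}{2x}\;,\qquad \beta=\frac{z_*^2+2x^2}{3x^2}\;.
\]
The junction conditions are met by choosing the values and slopes of the
$U_b$. Every state in the domain of ${\cal E}$ now has $u=-\zeta\phi'$ with
$\zeta=0$ on the branes. Equation (\ref{adiab}) extends to all such states by
continuity, and it shows that all $\mu_i^2>0$. Equation (\ref{overlap}) with
$\tilde X=X_*$ gives $F(L)=\int a^3\kappa\beta/(2I_L)$. By the Cauchy-Schwarz
inequality,
\[
S(0)=\sup_X\frac{F(L)^2}{{\cal E}(X,X)}
\le\frac1{I_L^2}\int\frac{a^3\beta^2}{4\sigma}\;.
\]
Dividing by $D(0)=\int a^3p^2/I_L^2$, we find
\[
\frac{S(0)}{D(0)}\le\frac14\,
\frac{\int(z_*^2+2x^2)^2\,dx/x}{\int(z_*^2-x^2)^2\,dx/x}\;,
\]
where $x$ runs from $z_*-L$ to $z_*$. As $L\to z_*$, both integrals diverge
logarithmically with the same coefficient. In the same limit $\delta(0)\to0$,
because $\int xp^2\,dx/\beta$ stays finite. Together with
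Eq.~(\ref{contact}), this gives $C_\phi/C_\pi\to1/12$.

The number has a simple meaning. Write the total interaction as a multiple of
$T_{\mu\nu}T^{\mu\nu}-\alpha T^2$. For $d\ge2$ large flat extra dimensions one
has $\alpha=1/(d+2)$ \cite{GRW}. Equation (\ref{contact}) implies
$\alpha<1/4+\delta(0)/24$. A hierarchical warped dimension thus cannot exceed
the value for two flat ones, apart from the small correction. The extremal
background above is in fact the circle reduction of a flat plane in polar
coordinates.

\subsection{Resonance production}

The bounds so far concern the whole scalar tower. For direct production we
need to know how much of the coupling lies below a given mass. Here we assume
$h_0>0$ and restrict the backreaction by
\begin{equation}
\epsilon\equiv\max_z\,\frac{\sigma}{h^2}<1\;.
\end{equation}
In terms of the local curvature scale $K=h/a$ and the proper distance $y$,
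this is $\epsilon=\max\,K^{-2}\,dK/dy$. The RS model has $\epsilon=0$, and the
linear dilaton has $\epsilon=1$. We make no expansion in $\epsilon$.

Take again $Y=\psi_n'$. Equations (\ref{s2}) and (\ref{d3}) give
$N=\ell_L\psi_n(L)^2+\int a^3\sigma\ell^2\chi^2$. The sum rule (\ref{rulen})
becomes
\begin{equation}
\ell_L\,\psi_n(L)^2=2(1+\delta_n)
-\int a^3\sigma\ell^2\left(\chi^2+\frac{Y^2}{m_n^2}\right)\;.
\end{equation}
By Eq.~(\ref{d2}), $\int a^3\chi^2=\int a^3Y^2/m_n^2=1$. Also
$\sigma\ell^2\le\epsilon$, because $0\le h\ell<1$. Hence
\begin{equation}
\label{rho}
\ell_L\,\psi_n(L)^2\ge2(1+\delta_n)(1-\epsilon)\;.
\end{equation}

For a given mass $\mu>0$, consider the weight
\[
\frac{m_n^2}{\mu^2}\,\frac{\mu^2-\mu_i^2}{\mu_i^2+m_n^2}
=\left(1+\frac{m_n^2}{\mu^2}\right)\frac{m_n^2}{\mu_i^2+m_n^2}
-\frac{m_n^2}{\mu^2}\;.
\]
It is at most 1 for $\mu_i<\mu$, and at most 0 otherwise. We multiply it by
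$F_i(L)^2$ and sum over $i$, using Eq.~(\ref{total}):
\[
\sum_{\mu_i<\mu}F_i(L)^2\ge\left(1+\frac{m_n^2}{\mu^2}\right)m_n^2S(m_n^2)
-\frac{m_n^2}{\mu^2\,\ell_L}\;.
\]
Equation (\ref{mainS}) bounds the first term, and Eq.~(\ref{rho}) bounds the
second. The result is
\begin{equation}
\label{light}
\sum_{\mu_i<\mu}\frac1{\Lambda_{\phi i}^2}\;\ge\;
\frac{1}{6(1+\delta_n)\Lambda_{\pi n}^2}
\left[\,1-\frac{\epsilon}{1-\epsilon}\,\frac{m_n^2}{\mu^2}\right]\;.
\end{equation}
In particular, some scalar with $\mu_i^2\le\epsilon\,m_1^2/(1-\epsilon)$ has a
nonzero coupling to the SM. Table \ref{table1} gives the bracket for $n=1$.
For example, if $\epsilon\le0.1$, the scalars below the first KK graviton
carry at least 88\% of the squared coupling predicted by Eq.~(\ref{old}). This
holds for any number of bulk fields and any mixing among them.

\begin{table}[th!]
\caption{\small\label{table1} Lower bound from Eq.~(\ref{light}) on the summed
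squared coupling of the scalars lighter than $\mu$, in units of
$1/[6(1+\delta_1)\Lambda_{\pi1}^2]$. The entries are rounded down. A dash
means that the bound is empty.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $\mu=m_1/2$ & $\mu=m_1$ & $\mu=2m_1$\\
\hline
$\epsilon=0.01$ & 0.95 & 0.98 & 0.99\\
$\epsilon=0.1$  & 0.55 & 0.88 & 0.97\\
$\epsilon=0.25$ & -    & 0.66 & 0.91\\
$\epsilon=0.5$  & -    & -    & 0.75\\
\end{tabular}
\end{ruledtabular}
\end{table}

All the scalars couple to the same operator $T$, including its anomalous
gluonic part. In the narrow-width approximation, each production cross section
is therefore $1/\Lambda_{\phi i}^2$ times a common function of the mass. The
summed rate below $\mu$ is at least the right-hand side of Eq.~(\ref{light})
times the minimum of that function over the mass range. Existing radion cross
sections \cite{cheung,radion} can be used in this way without specifying a
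stabilization mechanism. The branching ratios remain model dependent, because
a scalar may decay into lighter ones.

\section{Conclusions}

The relation $\Lambda_\phi=\sqrt6\,\Lambda_\pi$ survives stabilization as a
one-sided bound. In every stable model of the form (\ref{action}), the scalar
exchange on the visible brane obeys Eq.~(\ref{main}) for each KK graviton, and
Eq.~(\ref{master}) between the resonances. Models without backreaction
saturate both. The known bounds guarantee that a light scalar exists, and the
present ones add that the scalar sector cannot be hidden from the SM while a
KK graviton stays coupled to it.

At low energy the scalar contact interaction in a hierarchical model is at
least $1/12$ of the graviton one. This constant is also optimal.

For $\epsilon<1$ a definite part of the coupling belongs to light scalars, as
given by Eq.~(\ref{light}). This supports quantitatively the expectation that
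the radion is an early signal of a warped dimension. For $\epsilon\ge1$ we
have bounded only the exchange of the whole tower, and we do not claim that
the light states carry it.

We have not treated brane kinetic terms, curvature-Higgs mixing, SM fields in
the bulk, or stabilization by Casimir energy. Each of these changes either the
mode equations or the couplings, and would need its own sum rule.

\end{document}
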